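\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\Gul}{\cG(\bl,\bu)}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof for Sampling and Counting Graphs\\ with Near-Regular Degree Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
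\maketitle

\begin{abstract}
\noindent
Amanatidis and Kleer showed that graphs whose degrees lie in prescribed near-regular intervals can be approximately sampled and counted in polynomial time. Their proof combines asymptotic enumeration, strongly log-concave polynomials, Markov chain decomposition and the rapid mixing of the switch chain. We give a short proof that uses none of these. It rests on a Poincar\'e inequality for the degree sequence of the random graph, which holds for arbitrary intervals and follows from a recursive coupling and a telescoping sum. The inequality reduces the problem to that of a single degree sequence, which Jerrum and Sinclair solved in 1990. The same proof also covers some intervals of linear width.
\end{abstract}

\section{Introduction}

Random graphs with prescribed degrees are a standard null model in network analysis: a feature of an observed network is significant if it is rare among the graphs with the same degrees. When the observation is noisy or incomplete, one may know only an interval $[\ell_i,u_i]$ for the degree of each node $i$. The null model is then the uniform distribution on the set $\Gul$ of simple graphs on $[n]=\{1,\dots,n\}$ that respect all the intervals \cite{RSM18}. We would like to sample from this set and to estimate its size.

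For the set $\cG(\bd)$ of graphs with one degree sequence $\bd$, Jerrum and Sinclair \cite{JS90} solved both problems under a stability condition that near-regular sequences satisfy. What intervals add is the choice of $\bd$. There may be exponentially many candidates, and each must be chosen with probability proportional to the unknown number $|\cG(\bd)|$. Amanatidis and Kleer \cite{AK24} overcame this by replacing these numbers with an asymptotic formula. We show that no formula is needed.

\subsection{Our contributions}

We give a new proof of the main theorem of \cite{AK24}. The terms \emph{fully polynomial almost uniform sampler} (FPAUS) and \emph{fully polynomial randomized approximation scheme} (FPRAS) are defined in Section~\ref{sec:intervals}.

\begin{theorem}[Amanatidis and Kleer \cite{AK24}]\label{thm:main}
Fix $0<\alpha<1/2$ and $0<\sigma<1$. There are an FPAUS for $\Gul$ and an FPRAS for $|\Gul|$ on the instances in which $[\ell_i,u_i]\subseteq[r-r^\alpha,r+r^\alpha]$ for all $i\in[n]$, where $r=r(n)$ satisfies $2\le r\le(1-\sigma)n$.
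\end{theorem}

Near-regularity enters the proof through a single inequality. Call nonnegative integer intervals $[\bl,\bu]$ \emph{admissible} if $\delta=\min_i\ell_i$ and $\Delta=\max_i u_i$ satisfy
\begin{equation}\label{eq:adm}
\Delta(\Delta+1)<\delta(n+1).
\end{equation}
The intervals of Theorem~\ref{thm:main} are admissible for large $n$, and so are, for example, all intervals inside $[n/5,2n/5]$.

\begin{theorem}\label{thm:adm}
There are an FPAUS for $\Gul$ and an FPRAS for $|\Gul|$ on admissible intervals.
\end{theorem}

The main step needs no assumption on the intervals at all. Write $\bx\sim\by$ if $\|\bx-\by\|_1=2$.

\begin{theorem}\label{thm:poincare}
Let $\bl\le\bu$ be vectors in $\{0,\dots,n-1\}^n$ with $\Gul\ne\emptyset$, and let $\pi$ be the law of the degree sequence of a uniform graph in $\Gul$. Then every $f:\Z^n\to\R$ satisfies
\[
\Var_\pi(f)\le n^3\sum_{\{\bx,\by\}:\,\bx\sim\by}\min\{\pi(\bx),\pi(\by)\}\,\big(f(\bx)-f(\by)\big)^2 .
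\]
\end{theorem}

Theorem~\ref{thm:poincare} is proved from first principles. To deduce Theorem~\ref{thm:main} we quote only the usual spectral bound on mixing times, Hoeffding's inequality, and the theorem of Jerrum and Sinclair for a single degree sequence. The last of these is the case $\bl=\bu$, and the original proof quotes it as well. The paper \cite{AK24} also proves rapid mixing for two particular Markov chains on graphs. We neither use nor reprove those results.

\subsection{Related work}

Besides \cite{JS90}, the proof in \cite{AK24} relies on the enumeration formula of Liebenau and Wormald \cite{LW24}, on strongly log-concave polynomials and their Markov chains \cite{ALOV19,BH20}, on the decomposition theorem of Martin and Randall \cite{MR06}, and on rapid mixing of the switch chain \cite{AK19}. Erd\H{o}s, Mezei and Mikl\'os \cite{EMM24} use multicommodity flows to treat weakly $P$-stable intervals, but only when $u_i\le\ell_i+1$ for all $i$. Recent preprints establish rapid mixing of the switch chain for every degree sequence \cite{OAIswitch} and an FPRAS for perfect matchings in every graph \cite{OAImatch,LM26}. These concern exact degree constraints, and our proofs do not depend on them.

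Several of our ideas come from earlier work. The coupling in Section~\ref{sec:coupling} is the recursive coupling of Chen and Gu \cite[Algorithm~1]{CG24}, which was inspired by Chen and Zhang \cite{CZ23}. Chen and Gu allow no lower bounds on the degrees, and they estimate the number of \emph{edges} on which the coupled graphs differ. We observe that the construction tolerates lower bounds, and that the two \emph{degree sequences} are always within distance two. Deducing rapid mixing from such a coupling by induction on the coordinates goes back to Feder and Mihail \cite{FM92}; see \cite{JSon02,HS23} for functional inequalities obtained in this way. Those arguments treat two-valued coordinates, and the telescoping sum in Section~\ref{sec:decomp} is what lets us handle long intervals. Running a chain on the degrees alone resembles the walk on monomer sets of Alimohammadi, Anari, Shiragur and Vuong \cite{AASV21}. Finally, Lemma~\ref{lem:repair} is a version of the alternating path argument of Jerrum, McKay and Sinclair \cite{JMS92}, which also underlies strong stability \cite{AK19,AK24}, and our reduction from counting to sampling is the standard one \cite{JVV86}.

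\subsection{Outline}

Section~\ref{sec:prelim} contains the definitions and the quoted results, and Section~\ref{sec:overview} explains the plan. Sections~\ref{sec:coupling} and~\ref{sec:decomp} prove Theorem~\ref{thm:poincare} and derive a mixing bound from it. The two routine parts are written out in the appendices: the facts about near-regular sequences in Appendix~\ref{app:repair}, and the passage from the mixing bound to the algorithms in Appendix~\ref{app:reductions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov chains and mixing times}

Let $P$ be a Markov chain on a finite set that is reversible with respect to a positive distribution $\pi$ and \emph{lazy}, meaning that $P(x,x)\ge1/2$ for all $x$. Its \emph{spectral gap} is at least $\gamma$ if every real function $f$ satisfies
\begin{equation}\label{eq:gap}
\gamma\Var_\pi(f)\le\sum_{\{x,y\}}\pi(x)P(x,y)\big(f(x)-f(y)\big)^2,
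\end{equation}
where the sum is over unordered pairs. If this holds with $\gamma>0$, then the chain started at $x$ is within total variation distance $\epsilon$ of $\pi$ at every time
\begin{equation}\label{eq:mix}
t\ge\gamma^{-1}\big(\ln\pi(x)^{-1}+\ln\epsilon^{-1}\big);
\end{equation}
see \cite[Proposition~1]{Sin92}.

\subsection{Degree intervals and the degree walk}\label{sec:intervals}

All graphs are simple, have node set $[n]$, and are identified with their edge sets. The degree sequence of $G$ is $\bd(G)$, and $\be_i$ is the $i$th unit vector. A \emph{box} is a set $B=[\bl,\bu]=\{\bx\in\Z^n:\bl\le\bx\le\bu\}$. We write $\cG(B)=\Gul$ for the set of graphs with $\bd(G)\in B$, and we put
\[
w(\bx)=|\cG(\bx)|,\qquad w(B)=|\cG(B)|=\sum_{\bx\in B}w(\bx).
\]
If $w(B)>0$, the degree sequence of a uniform graph in $\cG(B)$ has law $\pi_B(\bx)=w(\bx)/w(B)$ on $B$.

Let $0<\epsilon,\eta<1$. An \emph{FPAUS} for a nonempty set $\cG(B)$ outputs a member of $\cG(B)$ whose law is within total variation distance $\epsilon$ of uniform, in time polynomial in $n$ and $\log(1/\epsilon)$. An \emph{FPRAS} outputs a number that lies between $(1-\epsilon)w(B)$ and $(1+\epsilon)w(B)$ with probability at least $1-\eta$, in time polynomial in $n$, $1/\epsilon$ and $\log(1/\eta)$.

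Let $\cF$ be the family of graphs with at most five edges, so that $|\cF|\le(\binom n2+1)^5\le n^{10}$. The \emph{degree walk} on $B$ is the following chain on $\cD=\{\bx\in B:w(\bx)>0\}$.

\begin{mdframed}
One step of the degree walk from $\bx\in\cD$:
\begin{itemize}
\item With probability $1/2$, stay at $\bx$.
\item Otherwise draw $G\in\cG(\bx)$ and $F\in\cF$ uniformly and independently. Move to $\bd(G\triangle F)$ if this vector lies in $B$, and stay at $\bx$ if it does not.
\end{itemize}
\end{mdframed}

\subsection{Near-regular degree sequences}\label{sec:nearregular}

Each step of the walk draws a graph with given degrees. For this we use the following classical result.

\begin{theorem}[Jerrum and Sinclair \cite{JS90}]\label{thm:JS}
Fix a polynomial $p$. Consider the sequences $\by$, of any length $n$, such that $w(\by)>0$ and at most $p(n)\,w(\by)$ graphs $G$ satisfy $\bd(G)\le\by$ and $\|\bd(G)-\by\|_1\le2$. On this class there are an FPAUS for $\cG(\by)$ and an FPRAS for $w(\by)$.
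\end{theorem}

Call a vector $\by$ admissible if the box $\{\by\}$ is admissible. Condition \eqref{eq:adm} is preserved when $\delta$ increases or $\Delta$ decreases, so all subboxes and all points of an admissible box are admissible. Since $\delta\le\Delta$, the condition also forces $\delta\ge1$ and $\Delta\le n-1$. The next three statements are proved in Appendix~\ref{app:repair}.

\begin{lemma}\label{lem:near}
The intervals of Theorem~\ref{thm:main} are admissible when $n\ge49/\sigma^2$.
\end{lemma}

\begin{lemma}\label{lem:repair}
If $\by$ is admissible and $G$ is any graph with $\bd(G)\sim\by$, then $G\triangle F\in\cG(\by)$ for some $F\in\cF$.
\end{lemma}

\begin{corollary}\label{cor:fixed}
Every admissible $\by$ with even sum has $w(\by)>0$. On these sequences there are an FPAUS for $\cG(\by)$ and an FPRAS for $w(\by)$.
\end{corollary}

\section{Proof approach overview}\label{sec:overview}

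The sampler runs the degree walk and then draws a graph with the degree sequence it has reached. The walk is reversible with respect to $\pi_B$ by symmetry, so it never has to compute a weight $w(\bx)$. By Lemma~\ref{lem:repair} it moves from $\bx$ to any given $\by\sim\bx$ in $\cD$ with inverse polynomial probability. Its rapid mixing therefore follows from Theorem~\ref{thm:poincare}.

The proof of Theorem~\ref{thm:poincare} has two steps. First we shift the interval of one node by one, and show that the old and the new degree sequence can be coupled within distance two (Lemma~\ref{lem:coupling}). Then we note that every interval $[a,b]$ with $a<b$ is the union of $[a,b-1]$ and its shift $[a+1,b]$. The coupling therefore bounds a second difference of the variance, viewed as a function of $a$ and $b$ (Lemma~\ref{lem:second}). These second differences add up to exactly the variance that is lost by fixing the degree of the node, and induction on the nodes finishes the proof.

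\section{Coupling under a shift of one interval}\label{sec:coupling}

For the sake of the induction we allow boxes with negative entries, and we restrict the available edges. For a graph $H$, let $\cG_H(B)=\{G\subseteq H:\bd(G)\in B\}$.

\begin{lemma}\label{lem:coupling}
Let $H$ be a graph, $B$ a box and $v$ a node, and suppose that $\cG_H(B)$ and $\cG_H(B+\be_v)$ are nonempty. Then a uniform $X\in\cG_H(B)$ and a uniform $Y\in\cG_H(B+\be_v)$ can be coupled so that always
\begin{equation}\label{eq:inv}
\|\bd(X)+\be_v-\bd(Y)\|_1=1.
\end{equation}
In particular, $\bd(X)=\bd(Y)$ or $\bd(X)\sim\bd(Y)$.
\end{lemma}

\begin{proof}
We use induction on $|H|$. Suppose first that $v$ is isolated in $H$. Both families are nonempty, so both intervals at $v$ contain $0$. The families then coincide, and we take $X=Y$.

Now suppose that $v$ is not isolated, and write $B=[\bl,\bu]$. In the union of the two families, the degree of $v$ lies in $[\ell_v,u_v+1]$. The first family arises from the union by discarding the graphs with $d_v=u_v+1$, which cannot raise the average of $d_v$. The second arises by discarding those with $d_v=\ell_v$, which cannot lower it. Hence $\mathbb{E}\,d_v(X)\le\mathbb{E}\,d_v(Y)$, and so some edge $vz\in H$ satisfies
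\[
\Pr(vz\in X)\le\Pr(vz\in Y).
\]
We may therefore draw the indicators $s$ of $vz\in X$ and $t$ of $vz\in Y$ so that $s\le t$. Let $H'$, $X'$ and $Y'$ denote $H$, $X$ and $Y$ with the edge $vz$ removed. Given the indicators, it remains to couple uniform graphs
\[
X'\in\cG_{H'}\big(B-s(\be_v+\be_z)\big),\qquad
Y'\in\cG_{H'}\big(B+\be_v-t(\be_v+\be_z)\big).
\]
Both families are nonempty for every outcome $(s,t)$ of positive probability.

If $s=t$, the second box is the first one shifted by $\be_v$. Apply the induction hypothesis at $v$. Since $\bd(X)-\bd(Y)=\bd(X')-\bd(Y')$, this gives \eqref{eq:inv}.

If $s=0$ and $t=1$, the boxes are $B$ and $B-\be_z$, so the first is the second one shifted by $\be_z$. Apply the induction hypothesis at $z$, with the roles exchanged, to get $\|\bd(Y')+\be_z-\bd(X')\|_1=1$. Since $\bd(X)+\be_v-\bd(Y)=\bd(X')-\bd(Y')-\be_z$, this again gives \eqref{eq:inv}.
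\end{proof}

\section{Decomposition of the variance}\label{sec:decomp}

\subsection{Proving Theorem~\ref{thm:poincare}}

Fix $f:\Z^n\to\R$. For a box $B$ define
\[
V(B)=\min_{c\in\R}\sum_{\bx\in B}w(\bx)\big(f(\bx)-c\big)^2,\qquad
\cE(B)=\sum_{\substack{\{\bx,\by\}\subseteq B\\ \bx\sim\by}}\min\{w(\bx),w(\by)\}\big(f(\bx)-f(\by)\big)^2 .
\]
If $w(B)=0$, in particular if $B$ is empty, then $V(B)=0$. Otherwise the minimum is attained at the mean of $f$ under $\pi_B$, and $V(B)=w(B)\Var_{\pi_B}(f)$. So we must show that $V(B)\le n^3\cE(B)$ for every box $B=[\bl,\bu]\subseteq\{0,\dots,n-1\}^n$.

Given such a box and a node $v$, write $B_{a,b}=\{\bx\in B:a\le x_v\le b\}$ and $V_{a,b}=V(B_{a,b})$.

\begin{lemma}\label{lem:second}
If $\ell_v\le a<b\le u_v$, then $V_{a,b}-V_{a+1,b}-V_{a,b-1}+V_{a+1,b-1}\le2\,\cE(B)$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the boxes $B_{a,b-1}$ and $B_{a+1,b}$, named so that $w(A)\le w(A')$. Their union is $B_{a,b}$ and their intersection is $B_{a+1,b-1}$. Let $c$ and $c'$ attain the minima in $V(A)$ and $V(A')$. Using the constant $c'$ for both the union and the intersection, we get
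\begin{align*}
V_{a,b}+V_{a+1,b-1}
&\le\sum_{\bx\in A}w(\bx)\big(f(\bx)-c'\big)^2+\sum_{\bx\in A'}w(\bx)\big(f(\bx)-c'\big)^2\\
&=V(A)+V(A')+w(A)(c-c')^2 .
\end{align*}
It remains to bound the last term, and we may assume that $w(A)>0$. One of $A,A'$ is the other shifted by $\be_v$. Thus Lemma~\ref{lem:coupling}, with $H$ the complete graph, gives a coupling $\kappa$ of $\pi_A$ and $\pi_{A'}$ supported on pairs with $\bx=\by$ or $\bx\sim\by$. Its marginals show that
\[
w(A)\kappa(\bx,\by)\le w(\bx)\qquad\text{and}\qquad w(A)\kappa(\bx,\by)\le w(A')\kappa(\bx,\by)\le w(\by).
\]
The numbers $c$ and $c'$ are the means of $f$ under $\pi_A$ and $\pi_{A'}$. By Jensen's inequality,
\[
w(A)(c-c')^2\le\sum_{(\bx,\by)\in A\times A'}w(A)\kappa(\bx,\by)\big(f(\bx)-f(\by)\big)^2\le2\,\cE(B),
\]
where the factor $2$ allows for the two orders of a pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
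Let $j\le n$ be the number of nodes $v$ with $\ell_v<u_v$. We show that $V(B)\le jn^2\cE(B)$ by induction on $j$. If $j=0$, then $B$ is a point and $V(B)=0$. Otherwise pick a node $v$ with $\ell_v<u_v$, and sum Lemma~\ref{lem:second} over all pairs $a<b$. For fixed $b$, the left-hand sides telescope over $a=\ell_v,\dots,b-1$ to $V_{\ell_v,b}-V_{\ell_v,b-1}-V_{b,b}$, because $V_{b,b-1}=0$. These in turn telescope over $b=\ell_v+1,\dots,u_v$. As there are at most $\binom n2$ pairs, we obtain
\[
V(B)-\sum_{k=\ell_v}^{u_v}V(B_{k,k})\le n^2\cE(B).
\]
By induction, $V(B_{k,k})\le(j-1)n^2\cE(B_{k,k})$. The boxes $B_{k,k}$ are disjoint, so $\sum_k\cE(B_{k,k})\le\cE(B)$. Hence $V(B)\le jn^2\cE(B)$.
\end{proof}

\subsection{Bounding the gap of the degree walk}

\begin{corollary}\label{cor:gap}
If $B$ is admissible and $w(B)>0$, then the degree walk on $B$ is reversible with respect to $\pi_B$ and has spectral gap at least $1/(2n^{13})$.
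\end{corollary}

\begin{proof}
For distinct $\bx,\by\in\cD$, the transition probabilities satisfy
\[
w(\bx)P(\bx,\by)=\frac{1}{2|\cF|}\,\big|\{(G,G')\in\cG(\bx)\times\cG(\by):G\triangle G'\in\cF\}\big| .
\]
The right-hand side is symmetric in $\bx$ and $\by$, which proves reversibility. If $\bx\sim\by$, then by Lemma~\ref{lem:repair} every $G\in\cG(\bx)$ occurs in at least one of the pairs counted, and so $P(\bx,\by)\ge1/(2n^{10})$. Theorem~\ref{thm:poincare} now gives \eqref{eq:gap} with $\gamma=1/(2n^{13})$.
\end{proof}

Theorems~\ref{thm:adm} and~\ref{thm:main} follow by the standard reductions in Appendix~\ref{app:reductions}.

\section{Discussion and future directions}

Amanatidis and Kleer ask whether the problem for degree intervals can always be reduced to the problem for degree sequences. For approximate counting, Theorem~\ref{thm:poincare} gives such a reduction. Consider the lazy Metropolis chain for $\pi_B$ that proposes one of the $2n^2$ steps of $\ell_1$-length two. By the theorem, its gap is at least $1/(4n^5)$ for every box. A starting state can be found by a matching algorithm \cite{LP86}. Given an FPRAS for $w(\bx)$ for all $\bx$, each step can be simulated with inverse polynomial error, and this is all that Appendix~\ref{app:count} needs. By Tutte's reduction \cite{Tut54}, the perfect matching algorithm of the preprints \cite{OAImatch,LM26} supplies such an FPRAS, and hence one for $|\Gul|$ with arbitrary intervals.

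Our running times are far from practical, and it would be interesting to have good bounds for a local chain on $\Gul$ itself. Such a chain needs a move that changes a single degree by two. Indeed, if $\bu=\bl+2\be_1$, then no switch, hinge flip, or addition of an edge leads from $\cG(\bl)$ to $\cG(\bu)$.

\appendix

\section{Proofs for Section~\ref{sec:nearregular}}\label{app:repair}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Put $s=\sqrt r\ge\sqrt2$. Since $r^\alpha\le s$, we have $\delta\ge s^2-s>0$ and $\Delta\le s^2+s$. Therefore
\[
\frac{\Delta(\Delta+1)}{\delta}\le\frac{(s+1)(s^2+s+1)}{s-1}=r+3s+5+\frac6{s-1}<(1-\sigma)n+3\sqrt n+20 .
\]
If $n\ge49/\sigma^2$, then $\sigma n\ge7\sqrt n\ge3\sqrt n+28$, so the right-hand side is less than $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Let $\delta$ and $\Delta$ be the smallest and largest entries of $\by$.

Suppose first that $\bd(G)=\by+\be_p-\be_q$ with $p\ne q$. We show that four edge changes suffice. Every node other than $p$ has degree at most $\Delta$, and every node other than $q$ has degree at least $\delta$. Let $N$ be the set of neighbors of $p$, and let $S$ be the set of nodes that are neither equal nor adjacent to $q$. Then $|N|\ge\delta+1$ and $|S|\ge n-\Delta$.

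If some node $a$ lies in $N\cap S$, replace $pa$ by $qa$. So assume that $N\cap S=\emptyset$. Let $T$ be the set of nodes that have a neighbor in $S$, and note that $p\notin T$. If some $a\in N$ and $b\in T$ are distinct and nonadjacent, choose a neighbor $c\in S$ of $b$, and replace the edges $pa,bc$ by the non-edges $ab,cq$. The nodes $a,b,c$ are distinct, so $pa\ne bc$ and $ab\ne cq$, and the new graph has degree sequence $\by$.

Otherwise every $a\in N$ is equal or adjacent to every $b\in T$. Looking at one $a\in N$ shows that $|T|\le\Delta+1$. Each $b\in T$ has at least $|N|-1\ge\delta$ neighbors in $N$, and hence at most $\Delta-\delta$ in $S$. Each $c\in S$ has at least $\delta$ neighbors, all of them in $T$. Counting the adjacent pairs in $S\times T$ gives
\[
\delta(n-\Delta)\le(\Delta+1)(\Delta-\delta).
\]
This rearranges to $\delta(n+1)\le\Delta(\Delta+1)$, contradicting \eqref{eq:adm}.

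Two cases remain, and in each the two indices may coincide. If $\bd(G)=\by+\be_p+\be_j$, delete any edge $jq$. If $\bd(G)=\by-\be_q-\be_j$, then $j$ has degree at most $\Delta-1\le n-2$, and we add any missing edge $jp$. Either way the degree sequence becomes $\by+\be_p-\be_q$. If $p=q$ we are done, and if not, four further changes suffice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Let $\delta$ and $\Delta$ be as above. There is an integer $k\in[\delta,\Delta]$ with $kn$ even: take $k=\delta$ if $\by$ is constant, and an even $k$ otherwise. Since $k\le n-1$, a $k$-regular graph exists. The distance from $(k,\dots,k)$ to $\by$ is even, so these vectors are joined inside $[\delta,\Delta]^n$ by steps of length two. Applying Lemma~\ref{lem:repair} at each step shows that $w(\by)>0$.

By parity, a graph $G$ with $\|\bd(G)-\by\|_1\le2$ has $\bd(G)=\by$ or $\bd(G)\sim\by$. By Lemma~\ref{lem:repair} it equals $G'\triangle F$ for some $G'\in\cG(\by)$ and $F\in\cF$. So there are at most $n^{10}w(\by)$ such graphs, and Theorem~\ref{thm:JS} applies.
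\end{proof}

\section{Reductions for sampling and counting}\label{app:reductions}

We now prove Theorem~\ref{thm:adm}. Theorem~\ref{thm:main} then follows from Lemma~\ref{lem:near}, since the instances with $n<49/\sigma^2$ have constant size and can be solved by enumeration.

Let $B=[\bl,\bu]$ be admissible. If $\bl=\bu$ and this vector has odd sum, then $w(B)=0$ and there is nothing to do. Otherwise $B$ contains a vector $\bx_0$ with even sum, either $\bl$ or some $\bl+\be_v$, and $w(\bx_0)>0$ by Corollary~\ref{cor:fixed}.

\subsection{From the degree walk to an FPAUS}\label{app:sample}

Run the degree walk from $\bx_0$ for $t=\lceil2n^{13}(n^2+\ln(2/\epsilon))\rceil$ steps, and output a uniform graph with the final degree sequence. Since $\pi_B(\bx_0)\ge2^{-n^2}$, Corollary~\ref{cor:gap} and \eqref{eq:mix} show that the law of the final sequence is within $\epsilon/2$ of $\pi_B$. The output is therefore within $\epsilon/2$ of uniform on $\cG(B)$.

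This procedure makes at most $t+1$ uniform draws from sets $\cG(\bx)$ with $\bx\in\cD$. Replace each draw by the FPAUS of Corollary~\ref{cor:fixed} with error $\epsilon/(2t+2)$. The real and the ideal run can be coupled to agree with probability at least $1-\epsilon/2$. So the total error is at most $\epsilon$, and the running time is polynomial in $n$ and $\log(1/\epsilon)$.

\subsection{From the FPAUS to an FPRAS}\label{app:count}

Put $\theta=\epsilon/(8n^2)$, $M=\lceil2\theta^{-2}\ln(4n^2/\eta)\rceil$ and $B_0=B$. For $v=1,\dots,n$ in turn, draw $M$ independent samples from $\cG(B_{v-1})$ with error $\theta/2$. Let $y_v$ be the most frequent degree of $v$ among them, let $\hat p_v\ge1/n$ be its relative frequency, and set $B_v=\{\bx\in B_{v-1}:x_v=y_v\}$. This box is admissible and contains the degree sequence of a sample, so the procedure can continue. At the end $B_n=\{\by\}$, and
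\[
w(B)=\frac{w(\by)}{p_1\cdots p_n},\qquad\text{where } p_v=\frac{w(B_v)}{w(B_{v-1})}.
\]
Use Corollary~\ref{cor:fixed} to compute an estimate $\hat w$ of $w(\by)$ with relative error $\epsilon/8$ and failure probability $\eta/2$. Output $\hat w/(\hat p_1\cdots\hat p_n)$.

Given the earlier rounds, Hoeffding's inequality shows that the frequency of a fixed degree in round $v$ deviates from its expectation by more than $\theta/2$ with probability at most $2e^{-M\theta^2/2}\le\eta/(2n^2)$. There are $n$ rounds and at most $n$ possible degrees. So with probability at least $1-\eta/2$, every $v$ satisfies $|p_v-\hat p_v|\le\theta\le\hat p_v\,\epsilon/(8n)$. Hence, with probability at least $1-\eta$, the ratio of the output to $w(B)$ is
\[
\frac{\hat w}{w(\by)}\prod_{v=1}^n\frac{p_v}{\hat p_v}\in\big[1-\epsilon/4,\;e^{\epsilon/4}\big]\subseteq[1-\epsilon,1+\epsilon].
\]
The running time is polynomial in $n$, $1/\epsilon$ and $\log(1/\eta)$. This completes the proofs of Theorems~\ref{thm:adm} and~\ref{thm:main}. \qed

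\end{document}
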